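\documentclass[11pt]{article}
\usepackage[text={14cm,20cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Todd}{Todd}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\Bigwedge}{{\textstyle\bigwedge}}

\title{A short proof of the fixed point theorem\\ on noncompact manifolds}
\author{Claude}
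\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hochs and Wang defined the $g$-index of an elliptic operator on a noncompact
manifold, for an isometry $g$ with compact fixed point set, and showed that it
is given by the Atiyah--Segal--Singer formula. We give a short proof of their
theorem, for operators of any positive order. One Koszul complex, built from
eigenfunctions of $g$, shows both that the $g$-index is well-defined and that
it is a nonzero multiple of an ordinary equivariant index on a closed manifold.
The formula then follows from the Thom isomorphism and the classical index
theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

On a closed manifold, the value at a group element $g$ of the equivariant index
of an elliptic operator is an integral of characteristic classes associated to
the fixed point set of $g$. This is the theorem of Atiyah, Segal and Singer
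\cite{AS,AS3}. The integral still makes sense if only the fixed point set is
compact, although the operator need no longer be Fredholm. In that setting,
Hochs and Wang \cite{HW} used localisation in $K$-homology to define a
substitute for the index, the \emph{$g$-index}, and proved that it equals the
same integral.

The purpose of this paper is to give a simpler proof of their result.

\subsection*{The main result and earlier work}

The result is Theorem \ref{thm fixed}, which is \cite[Theorem 2.9]{HW}. We prove
it without extra hypotheses: the operator may have any positive order, the
metric may be incomplete, and the group generated by $g$ may be disconnected or
finite. We also prove that the $g$-index is well-defined, so that no result
from \cite{HW} is used.

As far as we know, the only earlier proof in this generality is the one in
\cite[Sections 3--5]{HW}. It rests on Kasparov's index theorem for noncompact
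manifolds \cite{Kas}. It also uses localisation theorems in both variables of
$KK$-theory, proved by induction over slices, computations of Kasparov products
of fibrewise Bott and Dolbeault classes, and bivariant Gysin and evaluation
maps. For circle actions, Takata \cite[Section 3]{Takata} obtained a version of
the theorem from Poincar\'e duality in $\mathcal{R}KK$-theory. For Dirac-type
operators in bounded geometry, Hochs \cite{Hochs} developed a heat kernel
approach, which also allows noncompact fixed point sets.

The proof below needs none of these constructions. The only index theorem used
is the Atiyah--Singer theorem on closed manifolds \cite{AS1}, which Kasparov's
theorem generalises. Some such input is unavoidable, since for $g=1$ the
statement is the Atiyah--Singer formula. We assume neither the Atiyah--Segal
localisation theorem nor the fixed point formula on closed manifolds.

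\subsection*{Idea of the proof}

Let $D$ be the operator, $M$ the manifold, and $V$ a tubular neighbourhood of
the fixed point set $M^g$. At any point moved by $g$, some eigenfunction of $g$
with eigenvalue different from $1$ is nonzero. Finitely many such functions
form an equivariant map $\phi\colon V\to W$ with compact zero set, where $W$ is
a representation with $\det(1-g|_W)\neq 0$. The Koszul complex of $\phi$ is a
compactly supported $K$-theory class $\kappa$ on $V$. On compact subsets,
$\kappa$ is a constant from the representation ring. Naturality of the index
pairing therefore gives
\begin{equation}\label{eq idea}
\ind_g(D)=\frac{\langle\kappa,[D]|_V\rangle(g)}{\det(1-g|_W)}.
\end{equation}
The numerator is the index of a pseudodifferential operator which is a bundle
isomorphism outside a compact subset of $V$. This operator extends by the
identity to a closed manifold. Its symbol class is supported in the tubular
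neighbourhood, so by the Thom isomorphism it comes from $TM^g$. Restricting the
symbol to $TM^g$ produces the factor $\det(1-g|_W)$ again, and this cancels the
denominator.

The individual ingredients are known. Localisation by inverting Euler classes
of representations is an idea of tom Dieck \cite{tD}, following Segal
\cite{Segal}. Extension by the identity is the excision argument of \cite{AS1},
and the final division by the Euler class of the normal bundle is the one in
\cite[Section 2]{AS}. Close relatives of \eqref{eq idea} occur in work of
Rosenberg \cite[Section 3]{Rosenberg} on signature operators and in
\cite[Section 3]{Takata}, where a Thom class of the normal bundle is divided by
its Euler class. Hochs and Wang also treat index pairings
\cite[Theorem 2.10]{HW}, and relate the $g$-index to a Fredholm index using an
invariant vector field \cite[Section 7]{HW}, in both cases via Kasparov's
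theorem. Our contribution is the observation that \eqref{eq idea}, for a Koszul
complex of trivial bundles, reduces the whole theorem to classical index
theory.

\subsection*{Outline}

Section \ref{sec statement} contains the definition of the $g$-index and the
statement of the theorem. In Section \ref{sec loc}, we construct the Koszul
complex, justify the definition and prove \eqref{eq idea}. The classical index
theory we need is recalled in Section \ref{sec classical}, and the proof is
completed in Section \ref{sec proof}.

\subsection*{Notation}

For a compact group $G$ and a locally compact $G$-space $Y$, we write
$K^0_G(Y)=KK_G(\C,C_0(Y))$ and $K_0^G(Y)=KK_G(C_0(Y),\C)$. These are modules
over the representation ring $R(G)$, and the index pairing between them is a
natural $R(G)$-bilinear map $\langle\,\cdot\,,\cdot\,\rangle$ to $R(G)$. The
restriction of a $K$-homology class $a$ to an invariant open set $V$ is denoted
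by $a|_V$. Extension by zero in $K$-theory is denoted by $k_*$.

If $T$ is an odd operator, then $T^+$ is its component from the even part to the
odd part. Tensor products are graded, and we omit identity factors, so that odd
operators on different factors anticommute. Tangent and cotangent bundles are
identified by a metric, and pullbacks of bundles to tangent bundles are left
implicit.


\section{The fixed point formula}\label{sec statement}

Let $g$ be an isometry of a Riemannian manifold $M$. We assume that the closed
group $G$ generated by $g$ is compact, and that the fixed point set $M^g=M^G$
is compact. Let $E\to M$ be a $\Z_2$-graded Hermitian $G$-vector bundle. Let
$D$ be a $G$-invariant elliptic differential operator on $E$ of order
$m\geq 1$, which is odd and essentially self-adjoint. We denote its principal
symbol by $\sigma_D$, and identify $D$ with its closure. The operator
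\[
F:=D(1+D^2)^{-1/2}
\]
on $L^2(E)$, with $C_0(M)$ acting by multiplication, defines the class
$[D]\in K_0^G(M)$.

\subsection{The $g$-index}

A subscript $g$ denotes localisation of $R(G)$-modules and their homomorphisms,
in which all $\chi\in R(G)$ with $\chi(g)\neq0$ are inverted. Evaluation at $g$
extends to a homomorphism $R(G)_g\to\C$.

We call $(U,V)$ an \emph{admissible pair} if $U$ and $V$ are invariant,
relatively compact, open neighbourhoods of $M^g$ with $\Ubar\subset V$. Let
$j\colon\Ubar\to V$ be the inclusion, and let $p$ be the map from $\Ubar$ to a
point.

\begin{theorem}[Localisation]\label{thm loc}
For every admissible pair, the map
$(j_*)_g\colon K_0^G(\Ubar)_g\to K_0^G(V)_g$ is bijective. For
$a\in K_0^G(M)$, the element
\begin{equation}\label{eq loc index}
(p_*)_g\,(j_*)_g^{-1}(a|_V)\ \in R(G)_g
\end{equation}
is the same for all admissible pairs.
\end{theorem}

This is proved in Subsection \ref{sec pf loc}; compare
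\cite[Theorem 2.3 and Lemma 2.4]{HW}.

\begin{definition}[{\cite[Definition 2.5]{HW}}]
The \emph{$g$-index} $\ind_g(a)\in\C$ is the value of \eqref{eq loc index} at
$g$. We set $\ind_g(D):=\ind_g[D]$.
\end{definition}

\subsection{Fixed points}

The set $M^g$ is a finite disjoint union of closed submanifolds. Their
dimensions may differ, and all constructions on $M^g$ are made componentwise.
Let $N\to M^g$ be the normal bundle, and let
$[\Bigwedge N_\C]\in K^0_G(M^g)$ be the alternating sum of the exterior powers
of $N\otimes\C$. By ellipticity of $D$ and compactness of $M^g$, there is a
class $[\sigma_D|_{TM^g}]\in K^0_G(TM^g)$.

If $G$ acts trivially on $Y$, then $K^0_G(Y)=K^0(Y)\otimes R(G)$, so a class
$y\in K^0_G(Y)$ has a value $y(g)\in K^0(Y)\otimes\C$. The degree zero part of
$\ch([\Bigwedge N_\C](g))$ is $\det(1-g|_N)$. This is nowhere zero, so
$\ch([\Bigwedge N_\C](g))$ is invertible in $H^*(M^g;\C)$.

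\begin{theorem}[Fixed point formula; Hochs--Wang]\label{thm fixed}
In this setting,
\[
\ind_g(D)=\int_{TM^g}
\frac{\ch\bigl([\sigma_D|_{TM^g}](g)\bigr)\Todd(TM^g\otimes\C)}
{\ch\bigl([\Bigwedge N_\C](g)\bigr)}.
\]
\end{theorem}

As in \cite{HW}, the tangent bundle of a manifold $Z$ is oriented so that the
sign $(-1)^{\dim Z}$ of \cite{AS3} does not appear.


\section{Localisation}\label{sec loc}

In this section, $(U,V)$ is any admissible pair.

\subsection{A Koszul complex}

\begin{lemma}\label{lem phi}
There are a finite-dimensional unitary representation $W$ of $G$ with
$\det(1-g|_W)\neq0$, a smooth equivariant map $\phi\colon V\to W$, and a
nonnegative invariant function $\rho\in C_c^\infty(U)$, such that
\[
\|\phi\|^2+\rho^2=1\quad\text{on $V$}.
\]
On $M^g$, we have $\phi=0$ and $\rho=1$.
\end{lemma}

\begin{proof}
Let $x_0\in\Vbar\setminus U$. Then $gx_0\neq x_0$, so there is
$f\in C^\infty(M)$ with $f(gx_0)\neq f(x_0)$. For a character $\chi$ of the
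compact Abelian group $G$, set
\[
f_\chi(x):=\int_G\overline{\chi(h)}\,f(hx)\,dh,
\qquad\text{so that}\qquad f_\chi(hx)=\chi(h)f_\chi(x).
\]
The numbers $f_\chi(x_0)$ are the Fourier coefficients of $h\mapsto f(hx_0)$.
This function is not invariant under translation by $g$, so $f_\chi(x_0)\neq0$
for some $\chi$ with $\chi(g)\neq1$.

By compactness, finitely many functions obtained in this way have no common
zero in $\Vbar\setminus U$. They are the components of an equivariant map
$\phi_0\colon M\to W$, where $W$ is the direct sum of the corresponding
characters. The zeros of $\phi_0$ in $\Vbar$ form a compact subset of $U$.
Choose a nonnegative invariant $\rho_0\in C_c^\infty(U)$ which is positive on
that subset, and let $(\phi,\rho)$ be $(\phi_0,\rho_0)$ divided by its length.
The last claim holds because $g$ fixes no nonzero vector in $W$.
\end{proof}

Let $S:=\Bigwedge W$, graded by parity, and let $\ext$ denote exterior
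multiplication. Set
\[
c:=\ext(\phi)+\ext(\phi)^*\colon V\to\End(S),\qquad
\lambda:=[S^+]-[S^-]\in R(G).
\]
The map $c$ is equivariant, its values are odd and self-adjoint, and
\begin{equation}\label{eq c}
c^2=\|\phi\|^2=1-\rho^2,\qquad \lambda(g)=\det(1-g|_W)\neq0.
\end{equation}
Since $\rho$ has compact support, we obtain the \emph{Koszul class}
\[
\kappa:=[C_0(V,S),c]\in K^0_G(V).
\]

\subsection{Proof of the localisation theorem}\label{sec pf loc}

\begin{proof}[Proof of Theorem \ref{thm loc}]
Write $O:=V\setminus\Ubar$. For $t\in[0,1]$, the pair $(C_0(O,S),tc)$, with
$C_0(O)$ acting by multiplication, is an equivariant Kasparov
$(C_0(O),C_0(O))$-cycle. For $t=0$, it represents $\lambda$ times the identity.
For $t=1$, it is degenerate, because $c^2=1$ on $O$. Hence $\lambda$
annihilates $K_*^G(O)$, and $K_*^G(O)_g=0$ by \eqref{eq c}. Localising the exact
sequence of the closed subset $\Ubar\subset V$ (see \cite{BS}),
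\[
K_1^G(O)\to K_0^G(\Ubar)\xrightarrow{j_*}K_0^G(V)\to K_0^G(O),
\]
we see that $(j_*)_g$ is bijective.

The intersection of two admissible pairs is admissible. So it remains to
compare $(U,V)$ with an admissible pair $(U',V')$ such that $U'\subset U$ and
$V'\subset V$. Since $(U',V)$ is also admissible, $a|_V$ is the image of some
$b\in K_0^G(\overline{U'})_g$. Then $b$ maps to $a|_{V'}$, and the image of $b$
in $K_0^G(\Ubar)_g$ maps to $a|_V$. So for both pairs, \eqref{eq loc index} is
the pushforward of $b$ to a point.
\end{proof}

\subsection{The $g$-index as an index pairing}

\begin{proposition}\label{prop pairing}
For all $a\in K_0^G(M)$, we have
$\lambda(g)\ind_g(a)=\langle\kappa,a|_V\rangle(g)$.
\end{proposition}

\begin{proof}
On the compact space $\Ubar$, the homotopy $tc$ shows that
$j^*\kappa=p^*\lambda$. So for all $b\in K_0^G(\Ubar)$,
\[
\langle\kappa,j_*b\rangle=\langle j^*\kappa,b\rangle=\lambda\cdot p_*b.
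\]
This identity is $R(G)$-linear in $b$, so it persists after localisation. Take
$b=(j_*)_g^{-1}(a|_V)$ and evaluate at $g$.
\end{proof}

\begin{example}
Let $g\in\mathrm{U}(1)\setminus\{1\}$ act on $M=\C$ by multiplication, and let
$D=\bar\partial+\bar\partial^*$. We may take $W=\C$ and $\phi_0(z)=z$. Then
$\kappa$ is $-[W]$ times the Bott class, whose pairing with $[D]$ is $1$. So
$\ind_g(D)=-g/(1-g)=1/(1-g^{-1})$, as in \cite[Section 6.3]{HW}.
\end{example}


\section{Classical index theory}\label{sec classical}

Three standard results will be used to compute the pairing in Proposition
\ref{prop pairing}.

\subsection{Index pairings and complex powers}

The first is the usual formula for the index pairing. Suppose
$a\in K_0^G(V)$ is represented by an invariant operator $F'$ on a graded
Hilbert space $H$ on which $C_0(V)$ acts nondegenerately. Then
$c+(1-c^2)^{1/2}F'=c+\rho F'$ is a Fredholm operator on $S\otimes H$, and
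\begin{equation}\label{eq pairing formula}
\langle\kappa,a\rangle=\ind_G\bigl((c+\rho F')^+\bigr)\in R(G).
\end{equation}
See \cite[Proposition 18.10.1]{Blackadar}. As $G$ is compact, the operators in
the proof given there can be chosen invariant, so that the formula holds
equivariantly.

\begin{theorem}[Seeley \cite{Seeley}]\label{thm Seeley}
Let $A\geq1$ be a self-adjoint elliptic differential operator of order $2m$ on
a Hermitian vector bundle over a closed manifold. For $s\in\R$, the operator
$A^s$ is a classical pseudodifferential operator of order $2ms$, with principal
symbol $\sigma_A^s$.
\end{theorem}

\subsection{The Atiyah--Singer index theorem}

For a closed $G$-manifold $X$, let $\ind_t^X\colon K^0_G(TX)\to R(G)$ be the
topological index of \cite[Section 3]{AS1}.

\begin{theorem}[Atiyah--Singer]\label{thm AS}
Let $X$ be a closed manifold with an action by a compact Lie group $G$. Let
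$Z\subset X$ be a closed invariant submanifold, with normal bundle $N$ and
invariant tubular neighbourhood $V$.
\begin{enumerate}
\item[(a)] Every invariant elliptic pseudodifferential operator $Q$ on $X$
satisfies $\ind_G(Q)=\ind_t^X[\sigma_Q]$.
\item[(b)] The Thom map $\theta\colon K^0_G(TZ)\to K^0_G(TV)$ is bijective, and
for all $y\in K^0_G(TZ)$,
\[
\theta(y)|_{TZ}=y\cdot[\Bigwedge N_\C],\qquad
\ind_t^X(k_*\theta(y))=\ind_t^Z(y).
\]
\item[(c)] If $G$ acts trivially on $Z$, then for all $y\in K^0_G(TZ)$ and
$g\in G$,
\[
\ind_t^Z(y)(g)=\int_{TZ}\ch(y(g))\Todd(TZ\otimes\C).
\]
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 6.7]{AS1}. For (b), see
\cite[Proposition 3.2]{Segal} and \cite[Sections 2 and 3]{AS1}. Part (c) is the
non-equivariant formula of \cite[Section 2]{AS3}, tensored with $R(G)$.


\section{Proof of the fixed point formula}\label{sec proof}

Since $M^g$ is compact, there is an $\varepsilon>0$ such that the exponential
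map embeds the open $2\varepsilon$-disc bundle of $N$ equivariantly into $M$.
From now on, $U$ and $V$ are the open disc bundles of radii $\varepsilon/2$ and
$\varepsilon$. We use the objects $\phi$, $\rho$, $S$, $c$, $\lambda$ and
$\kappa$ of Section \ref{sec loc} for this pair.

The fibrewise one-point compactification $X$ of $N$, that is, the sphere bundle
of $N\oplus\R$, is a closed $G$-manifold containing $V$. Give it an invariant
metric which agrees with that of $M$ on $V$. Radial parallel transport for an
invariant, even, Hermitian connection identifies $E|_V$ with the pullback of
$E|_{M^g}$. So $E|_V$ extends to a graded Hermitian $G$-vector bundle on $X$,
still denoted by $E$.\footnote{The group $G$ acts on $N$, $E|_{M^g}$ and $W$
through finitely many characters. So it acts on $X$, and on all bundles over
$X$ used here, through a compact Lie group. Hence Theorem \ref{thm AS} applies
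even if $G$ itself is not a Lie group.}

\subsection{A pseudodifferential operator}

Let $F_V$ be the compression of $F$ to $L^2(E|_V)$. This subspace is the
closure of $C_0(V)L^2(E)$, so $(L^2(E|_V),F_V)$ represents $[D]|_V$. Fix a real
invariant function $\psi\in C_c^\infty(V)$ equal to $1$ near $\supp\rho$, and
set $K:=\supp\psi$.

The next lemma is of a familiar kind (compare \cite{BDT}). We include a proof
that covers all orders, based on the resolvent integral used in \cite{BJ}.

\begin{lemma}\label{lem P}
There is an odd, invariant, classical pseudodifferential operator $P$ of order
zero on $E|_V$, with Schwartz kernel supported in $K\times K$ and principal
symbol $\rho\,\sigma_D|\sigma_D|^{-1}$, such that $P-\rho F_V$ is compact.
\end{lemma}

\begin{proof}
Let $\nabla$ be an invariant, even connection on $E\to X$, and consider the
operator
\[
A:=1+D\psi^2D+(\nabla^m)^*(1-\psi)^2\nabla^m
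\]
on $X$. Its principal symbol $\psi^2\sigma_D(\xi)^2+(1-\psi)^2\|\xi\|^{2m}$ is
positive definite for $\xi\neq0$. Furthermore, $A\geq1$, and $A=1+D^2$ near
$\supp\rho$. By Theorem \ref{thm Seeley}, the odd, invariant operator
\[
P:=D\rho A^{-1/2}\psi
\]
has the stated order, support and symbol.

For $t\geq0$, consider the resolvents $R_t:=(1+D^2+t^2)^{-1}$ on $M$ and
$R_t':=(A+t^2)^{-1}$ on $X$. If $v$ is a smooth section over $X$, then
$\rho R_t'v$ is smooth and compactly supported in $V$, and
\[
(1+D^2+t^2)\rho R_t'v=\rho v+[A,\rho]R_t'v.
\]
So $\rho R_t'-R_t\rho=R_t[A,\rho]R_t'$, as operators from $L^2$-sections over
$X$ to $L^2$-sections over $M$. We integrate this using
$r^{-1/2}=\frac2\pi\int_0^\infty(r+t^2)^{-1}dt$, and apply the closed operator
$D$. With $\delta:=1/(2m)$, the result is
\begin{equation}\label{eq integral}
D\rho A^{-1/2}-F\rho=\frac2\pi\int_0^\infty
\bigl(DR_t\bigr)\bigl([A,\rho]A^{\delta-1}\bigr)\bigl(A^{1-\delta}R_t'\bigr)\,dt,
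\end{equation}
provided this integral converges in norm.

The first factor in the integrand has norm at most $(1+t^2)^{-1/2}$. The second
is bounded, because $[A,\rho]$ has order at most $2m-1$ and $A^{\delta-1}$ has
order $1-2m$. The third is compact, with norm at most $(1+t^2)^{-\delta}$. So
\eqref{eq integral} is a norm convergent integral of compact operators.
Multiplying by $\psi$ on the right and compressing to $L^2(E|_V)$, we find that
$P-F_V\rho$ is compact. Finally, $[F_V,\rho]$ is compact since $F_V$ defines a
$K$-homology cycle.
\end{proof}

\subsection{The symbol class}

Set $\cE:=S\otimes E$. The odd, self-adjoint endomorphism $c+\rho\sigma_D$ of
$\cE$ over $TV$ has square $\|\phi\|^2+\rho^2\sigma_D^2$. It is therefore
invertible except at the zero vectors over the compact set $\phi^{-1}(0)$, and
defines a class
\[
u:=[\cE,c+\rho\sigma_D]\in K^0_G(TV).
\]
On $M^g$ we have $c=0$ and $\rho=1$, so
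\begin{equation}\label{eq restriction}
u|_{TM^g}=\lambda\cdot[\sigma_D|_{TM^g}].
\end{equation}

\begin{proposition}\label{prop closed}
We have $\langle\kappa,[D]|_V\rangle=\ind_t^X(k_*u)$.
\end{proposition}

\begin{proof}
By \eqref{eq pairing formula} and Lemma \ref{lem P}, the left hand side is the
equivariant index of
\[
(c+P)^+\colon L^2(\cE^+|_V)\to L^2(\cE^-|_V).
\]
Over $V\setminus K$, the map $c^+\colon\cE^+\to\cE^-$ is a unitary bundle
isomorphism. Use it to glue $\cE^+|_{X\setminus K}$ to $\cE^-|_V$, and call the
resulting Hermitian $G$-vector bundle $\cE'\to X$. Then $c^+$ extends to a
bundle map $\cE^+\to\cE'$ over $X$ which is the identity outside $K$. Extending
$P$ by zero, we obtain an invariant pseudodifferential operator $Q:=c^++P^+$
from $\cE^+$ to $\cE'$. On $L^2$-sections, $Q$ is the direct sum of $(c+P)^+$
over $V$ and the identity over $X\setminus V$. Hence
\[
\langle\kappa,[D]|_V\rangle=\ind_G(Q).
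\]

For $t\in[0,1]$, set $\sigma_t:=\sigma_D\bigl((1-t)|\sigma_D|^{-1}+t\bigr)$ on
nonzero vectors. There $\sigma_t$ is odd, self-adjoint and invertible, so
\[
(c+\rho\sigma_t)^2=\|\phi\|^2+\rho^2\sigma_t^2>0.
\]
The maps $(c+\rho\sigma_t)^+$, extended by the identity outside $K$, thus form
a homotopy of isomorphisms over the complement of the zero section in $TX$. It
starts at the principal symbol of $Q$ and ends at a representative of $k_*u$.
So $Q$ is elliptic and $[\sigma_Q]=k_*u$. Now apply Theorem \ref{thm AS}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm fixed}]
We apply Theorem \ref{thm AS}(b) with $Z=M^g$, and write $u=\theta(y)$ with
$y\in K^0_G(TM^g)$. By \eqref{eq restriction}, we have
$y\cdot[\Bigwedge N_\C]=\lambda\cdot[\sigma_D|_{TM^g}]$, and hence
\begin{equation}\label{eq y}
\ch(y(g))=\lambda(g)\,
\frac{\ch\bigl([\sigma_D|_{TM^g}](g)\bigr)}{\ch\bigl([\Bigwedge N_\C](g)\bigr)}.
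\end{equation}
Propositions \ref{prop pairing} and \ref{prop closed}, followed by parts (b)
and (c) of Theorem \ref{thm AS}, give
\begin{align*}
\lambda(g)\ind_g(D)&=\ind_t^X(k_*\theta(y))(g)=\ind_t^{M^g}(y)(g)\\
&=\int_{TM^g}\ch(y(g))\Todd(TM^g\otimes\C).
\end{align*}
Substitute \eqref{eq y} and divide by $\lambda(g)\neq0$.
\end{proof}


\end{document}
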